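# The height of Thue's auxiliary polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an arbitrary algebraic number, we evaluate asymptotically the height of the binomial matrix that defines Thue's auxiliary polynomials, and the greatest common divisor of its maximal minors. It follows that Siegel's lemma is sharp in Thue's method, up to a constant factor, unless an explicit invariant of the number vanishes. We show that this happens for only finitely many configurations of conjugates in each degree, we find them all in degree 4, and we show that there are none with Galois group $S_d$, $d\ge8$.

## 1. Introduction

Let $\alpha$ be an algebraic number of degree $d\ge3$, with monic minimal polynomial $F$, conjugates $\alpha_1,\dots,\alpha_d$, splitting field $K$ and Galois group $G$. Thue's method [16] starts from an auxiliary polynomial $P(x)-yQ(x)$, where $P,Q\in\mathbb Z[x]$ have degree less than $m$ and

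$$P-\alpha_iQ\equiv0 \pmod{(x-\alpha_i)^n},\qquad i=1,\dots,d.\tag{1.1}$$

This linear system has the $dn\times2m$ block matrix

$$A(m,n)=\left(\ \binom jk\alpha_i^{j-k}\ \ \Bigg|\ \ -\binom jk\alpha_i^{j-k+1}\ \right),\qquad 1\le i\le d,\quad0\le k<n,\quad0\le j<m.\tag{1.2}$$

We call $\rho=2m-dn$ its *excess*. For cubic irrationals and for roots of rational numbers, Thue had hypergeometric solutions with bounded excess and coefficients of size $e^{O(n)}$ (see [5]). For other $\alpha$ he used the box principle, that is, Siegel's lemma, which only gives $e^{O(n^2/\rho)}$.

Bombieri, Hunt and van der Poorten [2] tried to replace the box principle by an explicit construction. This led them to the special determinants later evaluated by Krattenthaler and Zeilberger [10] and by van der Poorten [13]. The question behind these evaluations may be put as follows.

**Problem.** *How large are the maximal minors once their common factor is removed? Are there auxiliary polynomials much smaller than those given by Siegel's lemma?*

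We answer this for the matrix (1.2). Let $V(m,n)$ be the space of rational solutions $(P,Q)$, and let $h(m,n)\ge0$ be the logarithm of the covolume of its lattice of integer solutions. Equivalently, $h(m,n)$ is the height of the vector of maximal minors. The answer has two ingredients.

The first is a partition of the projective line. For $p\le\infty$ fix an embedding of $K$ in $\mathbb C_p$, where $\mathbb C_\infty=\mathbb C$. If $p=\infty$, let $X$ be the Riemann sphere without the $\alpha_i$. If $p<\infty$, let $X$ be the tree of closed discs of positive radius centred at one of $0,\alpha_1,\dots,\alpha_d$. The distance between nested discs is the logarithm of the ratio of their radii, and for a polynomial $P$ we write $|P(x)|$ for its maximum on the disc $x$. A continuous function on the tree is *subharmonic* if it is convex on edges and its outgoing slopes at each vertex have nonnegative sum. In both cases, a subharmonic function on $X$ that is bounded above is constant.

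By Lemmas 2 and 3 there is exactly one system of continuous functions $g_1,\dots,g_d\ge0$ on $X$ such that

- (a) $g_ig_j=0$ for $i\ne j$;
- (b) $g_i+\log|x-\alpha_i|$ is bounded near $\alpha_i$, and $g_i$ is bounded away from $\alpha_i$;
- (c) $g_i$ is harmonic where it is positive, and $\sum_{j\ne i}g_j-g_i$ is subharmonic.

Thus the $g_i$ are Green functions of disjoint domains. We put

$$\log r_i=\lim_{x\to\alpha_i}\big(g_i+\log|x-\alpha_i|\big),\qquad \lambda_p=\frac2{d-1}\sum_{i<j}\log|\alpha_i-\alpha_j|-\sum_i\log r_i .\tag{1.3}$$

Call a prime *good* if it divides neither the discriminant nor a denominator of $F$. At a good prime we have $g_i=\log^+(1/|x-\alpha_i|)$, so $r_i=1$ and $\lambda_p=0$.

The second ingredient measures how well rational functions imitate the Galois action. For $\sigma\in G$ and $f\in\mathbb C(x)$, let $e_i\ge0$ be the order to which $f-\sigma(\alpha_i)$ vanishes at $\alpha_i$. For $s>0$ put

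$$\kappa_{\sigma,f}(s)=\sum_{i=1}^d\min(s,e_i)-\deg f-\frac{ds}2,\qquad \kappa_\sigma(s)=\max\big(0,\ \max_f\kappa_{\sigma,f}(s)\big).\tag{1.4}$$

Constant functions do not contribute, so $\kappa_\sigma(s)\le(ds/2-1)_+$.

**Theorem 1.** *Let $n\to\infty$ and $2d^2\le\rho=o(n)$. Then $h(m,n)=(c(\alpha)+o(1))\,n^2$, where*

$$c(\alpha)=\frac14\sum_{p\le\infty}\lambda_p-\gamma,\qquad \gamma=\frac1{|G|}\sum_{\sigma\in G}\int_0^\infty\kappa_\sigma(s)\,\frac{ds}{s^3}.\tag{1.5}$$

*The good primes contribute $\exp((\gamma+o(1))n^2)$ to the greatest common divisor of the maximal minors.*

The same constant governs the smallest solution. Let $\eta(m,n)$ be the logarithm of the least Euclidean norm of a nonzero integer solution of (1.1).

**Theorem 2.** *Under the same hypotheses,*

$$\Big(\frac{c(\alpha)}{6d}+o(1)\Big)\frac{n^2}\rho\ \le\ \eta(m,n)\ \le\ \big(c(\alpha)+o(1)\big)\frac{n^2}\rho .\tag{1.6}$$

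So if $c(\alpha)>0$, no construction improves on Siegel's lemma by more than a constant factor in the exponent. Since $V(m,n)\subset V(m+1,n)$, all integer solutions of bounded excess then have size $e^{\Omega(n^2)}$. In Thue's hypergeometric cases we must therefore have $c(\alpha)=0$. The next theorem shows that such cases are rare.

**Theorem 3.** *Let $d\ge4$.*

*(i) If $t$ is a cross ratio of four conjugates of $\alpha$, with absolute logarithmic height $h(t)$, then*
$$c(\alpha)\ge\frac{h(t)}{2(d-1)}-\frac{d^2}8 .$$
*In particular, in each degree the sets $\{\alpha_1,\dots,\alpha_d\}$ with $c(\alpha)=0$ fall into finitely many classes under $PGL_2(\mathbb C)$.*

*(ii) If $d\ge8$ and $G=S_d$, then $c(\alpha)>0$.*

*(iii) If $d=4$, then $c(\alpha)=0$ if and only if the conjugates are harmonic or equianharmonic, that is, one of the two basic invariants of the quartic $F$ vanishes.*

We do not determine all zeros of $c$ for $d\ge5$. Nor do we treat auxiliary polynomials of higher degree in $y$, which [2] also considers.

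The closest earlier work known to us is that of Bombieri and Cohen [1]. They use heights on a Jacobian to prove quadratic growth for certain Padé approximations to algebraic functions. Upper bounds for heights in Thue's method are given in [3, 4, 15]. In the hypergeometric cases, the effect of primes comparable to $n$ was computed by Chudnovsky [5] from the explicit formulas. Effective forms of Vojta's conjecture were announced in December 2026 (see the introduction of [18]); we do not use them.

Several ideas in the proofs come from elsewhere. Subharmonic limits of functions with small Wronskian are familiar from value distribution theory [8]. Conditions (a) and (c) occur in work of Conti, Terracini and Verzini [6], and the first step of our uniqueness proof follows Wang and Zhang [17]. Inseparable reductions of maps with prescribed ramification were studied by Osserman [11]. The area argument in Lemma 5 is due to Bakhtin and Denega (see [7]).

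Sections 2, 3 and 4 contain the proofs of the three theorems. The lemmas on which they depend are collected in Section 5.

## 2. Proof of Theorem 1

We write $\|\cdot\|$ for the Euclidean norm if $p=\infty$, and for the maximum norm otherwise. For polynomials it is applied to the coefficients.

If $M$ is a matrix with independent rows, let $\omega(M)$ be the element of the top exterior power of $\ker M$ whose coordinates are the signed maximal minors. Adjoining rows $\ell_1,\dots,\ell_k$ contracts $\omega(M)$ with them. It therefore multiplies $\|\omega(M)\|$ by the norm of $\ell_1\wedge\dots\wedge\ell_k$ on $\ker M$, which is at most the product of the norms of the $\ell_i$ on $\ker M$.

By Lemma 1 the rows of $A(m,n)$ are independent. Put $L_p(m,n)=\log\|\omega(A(m,n))\|$. Since $G$ permutes the rows, this does not depend on the embedding of $K$, and the product formula gives

$$h(m,n)=\sum_{p\le\infty}L_p(m,n).\tag{2.1}$$

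We first evaluate a single term of this sum. We then find the rank of the matrix modulo a good prime, and finally sum over the good primes.

*Step 1. For fixed $p\le\infty$ we have*

$$L_p(m,n)=\big(\tfrac14\Lambda_p+o(1)\big)n^2,\qquad\text{where }\Lambda_p=\sum_i\log\frac{|F'(\alpha_i)|}{r_i}.\tag{2.2}$$

Let $\mu$ be the constant of Lemma 3. Deleting the two columns of the leading coefficients has the same effect on $\|\omega\|$ as adjoining the two corresponding coordinate rows. So Lemma 4 gives, uniformly for $\rho\ge2d^2$,

$$0\le L_p(m+1,n)-L_p(m,n)\le2\mu n+o(n).\tag{2.3}$$

As $\rho=o(n)$, we may therefore assume that $\rho$ is $2d^2$ or $2d^2+1$.

Adjoin to $A(m+d,n)$ the $2d$ rows with $k=n,n+1$. Their norms on the kernel are bounded by (5.3). Together with (2.3), this yields

$$L_p(m+d,n+2)\le L_p(m+d,n)+(\Lambda_p-2d\mu)n+o(n)\le L_p(m,n)+\Lambda_pn+o(n).\tag{2.4}$$

For the opposite inequality, adjoin to $A(m+d,n+1)$ the $d$ rows $(P,Q)\mapsto Q(\alpha_i)$, and call the result $B$. Its kernel is $F\cdot V(m,n)$. For each of $P$ and $Q$, change to the basis $1,x,\dots,x^{d-1},F,xF,\dots,x^{m-1}F$. This change has determinant 1 and makes $B$ block triangular. One diagonal block is a fixed invertible $2d\times2d$ matrix. The other is $A(m,n)$ multiplied on the left by a triangular matrix of determinant $\prod_iF'(\alpha_i)^n$.

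Multiplication by $F$ changes norms by factors $n^{O(1)}$, and the kernel has bounded dimension. Hence

$$\log\|\omega(B)\|=L_p(m,n)+n\sum_i\log|F'(\alpha_i)|+O(\log n).$$

Bounding the adjoined rows by (5.2), we obtain

$$L_p(m,n)\le L_p(m+d,n+1)-\big(\tfrac12\Lambda_p+d\mu\big)n+o(n).$$

We apply this twice and then use (2.3). The result is $L_p(m,n)\le L_p(m+d,n+2)-\Lambda_pn+o(n)$. With (2.4), it follows that

$$L_p(m+d,n+2)-L_p(m,n)=\Lambda_pn+o(n).$$

The step from $(m,n)$ to $(m+d,n+2)$ preserves the excess, so summation proves (2.2).

*Step 2. The rank modulo a good prime.* Let $p$ be good, and let $\sigma_p\in G$ be the inverse of the Frobenius element, so that $\sigma_p(\alpha_i)^p\equiv\alpha_i$. Define $\bar\kappa_p$ by (1.4), with $\sigma=\sigma_p$ and with rational functions over the residue field. We claim that the rank of $A(m,n)$ modulo $p$ falls short of $dn$ by exactly

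$$\big(p\,\bar\kappa_p(n/p)-\rho/2\big)_+ .\tag{2.5}$$

By Lemma 1, the deficiency is the dimension of the space of solutions $(S,T)$ of (1.1) modulo $p$ of degree less than $dn-m$. Any two of these have the same ratio, since their determinant is divisible by $F^n$ and has degree less than $dn$. Also by Lemma 1, this ratio is a $p$-th power $f^p$.

Conversely, let $f=P/Q$ be any rational function over the residue field, in lowest terms. We have

$$P^p-\alpha_iQ^p=(P-\sigma_p(\alpha_i)Q)^p .$$

So the solutions with ratio $f^p$ are the polynomial multiples of $(P^p,Q^p)\prod_i(x-\alpha_i)^{(n-pe_i)_+}$. This pair has degree $dn+p\deg f-\sum_i\min(n,pe_i)$. Subtracting this from $dn-m$ and maximizing over $f$ gives (2.5).

*Step 3. Summation over the good primes.* In (1.4) we may use nonzero pairs $(P,Q)$ that are not coprime, with $e_i$ the order of $P-\sigma(\alpha_i)Q$ at $\alpha_i$. Indeed, cancelling a linear factor lowers the degree by one and the sum by at most one.

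Fix $s_0>1$. On $(0,s_0]$ the functions $\kappa_\sigma$ are continuous, and by the last remark they are determined by the ranks of finitely many matrices over $K$. Hence $\bar\kappa_p=\kappa_{\sigma_p}$ on $(0,s_0]$ for all large $p$. Note also that $\kappa_\sigma$ depends only on the conjugacy class of $\sigma$.

By Lemma 1, every elementary divisor at a good prime is less than $dn$. So the good primes $p\le n/s_0$ contribute at most

$$dn\log(dn)\,\pi(n/s_0)=(d/s_0+o(1))n^2$$

to $-\sum L_p$. If $p>n/s_0$ and $n$ is large, every elementary divisor is $1$ or $p$. Then $-L_p$ is $\log p$ times (2.5), which vanishes for $p\ge dn/2$. By Chebotarev's theorem these primes contribute

$$\sum_{p>n/s_0}p\,\kappa_{\sigma_p}(n/p)\log p+O(\rho n)=\frac{n^2}{|G|}\sum_\sigma\int_0^{s_0}\kappa_\sigma(s)\frac{ds}{s^3}+o(n^2).$$

Letting $s_0\to\infty$, we see that the sum of $L_p$ over the good primes is $-(\gamma+o(1))n^2$. At the finitely many other places we use (2.2). The $\Lambda_p$ vanish at good primes, and $\sum\Lambda_p=\sum\lambda_p$ by the product formula for the discriminant. Now (2.1) gives the theorem. ∎

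## 3. Proof of Theorem 2

The upper bound follows from Theorem 1 and Minkowski's theorem. For the lower bound we show that one small solution produces a small basis of a slightly larger space.

Take a smallest integer solution and divide it by $\gcd(P,Q)$. We obtain a coprime integer pair $v$ of some degree $N$. By Gelfond's inequality for factors, $\log\|v\|\le\eta+O(n)$, where $\eta=\eta(m,n)$. The ratio $f=P/Q$ is not constant, since otherwise (1.1) would force $m>(d-1)n$.

The pair $v$ satisfies (1.1) to the same exact order $e$ at all the $\alpha_i$. If $F^a$ exactly divides $\gcd(P,Q)$, then $e\ge n-a$ and $N\le m-1-da$. Together with the Riemann–Hurwitz inequality $d(e-1)\le2N-2$, this gives

$$2-d\le2N-de\le\rho-2-da .$$

Hence $e=n+o(n)$. Moreover, away from the $\alpha_i$, the local degree of $f$ is at most $2N-de+d-1$. This is less than $k:=\rho+d$.

Regard $v$ and $F$ as binary forms, and clear the denominators of $F$. Let $\mathcal E\subset\mathcal O^2$ be the bundle on $\mathbb P^1$ defined by (1.1) with $e$ in place of $n$. It has degree $-de$. Put $M=N+k(d-1)$, and consider the following sections of $\mathcal E(M)$:

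- the products of $v$ with the monomials of degree $M-N$;
- the products of $F^k$ with the divided partial derivatives of $v$ of order $k$.

They have integer coefficients and logarithmic norm at most $\eta+O(n)$.

These sections generate every fibre. Away from the $\alpha_i$, the derivatives of order $k$ span the fibre, because no nontrivial combination of the two components of $v$ vanishes to order greater than $k$. At $\alpha_i$, coordinates on the fibre are the value of $Q$ and the coefficient of $(x-\alpha_i)^e$ in $P-\alpha_iQ$. The first coordinate of $v$ is nonzero. For $F^kv^{(k)}$ the first is zero and the second is nonzero, since $1\le k\le e$.

Three general combinations of the sections therefore give an exact sequence

$$0\to\mathcal O(-D)\to\mathcal O^3\to\mathcal E(M)\to0,\qquad D=2M-de.$$

Twisting by $\mathcal O(D)$, we see that our sections, multiplied by the monomials of degree $D$, span $V(M+D+1,e)$. This space has excess and dimension $3D+2$, and

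$$2d^2\le3D+2\le3\rho+6(d-1)(\rho+d)\le6d\rho .$$

Theorem 1 and Hadamard's inequality now give $(c(\alpha)+o(1))n^2\le6d\rho\,(\eta+O(n))$, as required. ∎

## 4. Proof of Theorem 3

*Proof of (i).* Put $x_{ij}=r_ir_j/|\alpha_i-\alpha_j|^2$. Then $(d-1)\lambda_p=-\sum_{i<j}\log x_{ij}$, and $x_{ij}\le1$ by Lemma 5. With a suitable numbering, $|t|^2=x_{13}x_{24}/(x_{12}x_{34})$. So $2\log^+|t|\le(d-1)\lambda_p$ for every embedding of $K$ in $\mathbb C_p$, and hence $2h(t)\le(d-1)\sum\lambda_p$. The bound $\kappa_\sigma(s)\le(ds/2-1)_+$ gives $\gamma\le d^2/8$. This proves the inequality, and Northcott's theorem gives the finiteness. ∎

The other two parts need a better bound for $\kappa$. Let $\langle s\rangle$ be the distance from $s$ to the nearest integer. For nonconstant $f$, Riemann–Hurwitz gives $2\deg f\ge2+\sum(e_i-1)$, and therefore

$$\kappa_{\sigma,f}(s)\le\frac d2-1-\frac12\sum_i|s-e_i|\le\frac d4-1+\frac d4\big(1-2\langle s\rangle\big).\tag{4.1}$$

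For $N\ge1$ put

$$w_N=\int_{N-1/2}^{N+1/2}\big(1-2\langle s\rangle\big)\frac{ds}{s^3}=\frac2{2N-1}+\frac2{2N+1}-\frac2N .$$

Then $w_1=2/3$ and $w_2=1/15$. The asymptotics of the harmonic numbers give

$$\sum_{N\ge2}w_N=4\log2-\frac83<0.106,\qquad\sum_{2\nmid N}w_N=\log2,\qquad\sum_{3\nmid N}w_N=\frac83\log2-\log3.\tag{4.2}$$

*Proof of (ii).* Fix $\sigma$, viewed as a permutation of the indices, and put $q=\kappa_\sigma(1)$. If $q>0$, it is attained by a function $f\in K(x)$ of some degree $k\ge1$. Let $J$ be the set of $i$ with $f(\alpha_i)=\alpha_{\sigma i}$, and let $j=|J|$, so that $q=j-k-d/2$.

Distinct functions of degrees $k$ and $k'$ agree in at most $k+k'$ points. So $f$ is the only function with $\kappa_{\sigma,f}(1)>0$, and the only one that contributes for $s\le1$. The range $s\le1$ thus contributes $q^2/(2k)$ to the integral in (1.5), and nothing if $q=0$.

Next let $s=1+\theta$ with $0\le\theta\le1/2$. A nonconstant function $\varphi$ has at most $2\deg\varphi-2\le d-2-2\kappa_{\sigma,\varphi}(1)$ critical points. Hence $\kappa_\sigma(s)\le q(1-2\theta)+(d/2-2)\theta$, and this range contributes at most $q/6+(d-4)/36$. For $s\ge3/2$ we use (4.1) and (4.2). Altogether,

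$$4\int_0^\infty\kappa_\sigma(s)\frac{ds}{s^3}\le\Phi(\sigma)+\frac{d-4}3+0.106\,d,\qquad\Phi(\sigma)=\frac{2q^2}k+\frac{2q}3,\tag{4.3}$$

with $\Phi=0$ if $q=0$. We show that the mean of $\Phi$ over $S_d$ is less than $1.7$.

If $f(x)=x$, then $\sigma$ has $j\ge q+5$ fixed points, which happens with probability at most $1/j!$. These $\sigma$ contribute at most

$$\sum_{j\ge6}\frac{2(j-5)^2+\frac23(j-5)}{j!}<0.007 .$$

Otherwise $f$ has at most $k+1<j$ fixed points, so there is an $a\in J$ with $b=\sigma a\ne a$. Choose $l\notin\{a,b\}$, and apply the transposition $\tau=(b\ l)\in G$ to the coefficients of $f$. The function $f^\tau$ differs from $f$ at $\alpha_a$. It agrees with $f$ at $\alpha_i$ for all $i\in J\setminus\{a,b,l,\sigma^{-1}l\}$. Hence $j\le2k+4$.

In fact $j\le2k+3$, unless $\sigma$ is an involution without fixed points. For if $j<d$, we can arrange that $b$ or $l$ lies outside $J$. If $j=d$, we take for $l$ a fixed point of $\sigma$, or else we take $a$ in a cycle of length at least 3 and $l=\sigma b$.

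Since $j\le d$, the inequality $j\le2k+3$ gives $q\le3/2$ and $k\ge q+d/2-3$.

- If $d$ is even, then $q=1$ and $\Phi\le5/3$.
- If $d$ is odd, then either $q=1/2$ and $\Phi\le7/12$, or $q=3/2$, $j=d=2k+3$ and $\Phi\le5/2$. The second possibility cannot hold for both $\sigma$ and $\sigma\cdot(1\ 2)$, because two distinct functions would then agree in $d-2>2k$ points.

In either case these $\sigma$ contribute at most $5/3$ to the mean. Finally, involutions without fixed points have probability at most $1/384$. For them $j\le2k+4$ gives $q\le2$ and $k\ge q$, so $\Phi\le16/3$, and they contribute less than $0.014$.

Thus the mean is less than $1.7$. By (4.3) and Lemma 5,

$$4c(\alpha)\ge\frac d4\log(d-1)-\frac{d-4}3-0.106\,d-1.7 .$$

The right-hand side exceeds $0.01$ at $d=8$ and increases for $d\ge8$. ∎

*Proof of (iii).* Let $t$ be the cross ratio of the roots, and let $D$ be its degree. The field $\mathbb Q(t)$ is Galois over $\mathbb Q$, and $D$ divides 6.

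For $d=4$ the function $\kappa_{\sigma,f}$ is integral at integers and linear between them. If it is positive somewhere, it is at least 1 at some integer $N\ge1$. Then (4.1) forces all $e_i=N$ and $\deg f=2N-1$, so that $\kappa_{\sigma,f}(s)=1-2|s-N|$. Therefore $\gamma=\sum\pi_Nw_N$, where $\pi_N$ is the proportion of $\sigma$ for which such an $f$ exists. For $N=1$ the condition is $\sigma t=t$, so $\pi_1=1/D$ and

$$4\gamma\le\frac8{3D}+0.424 .\tag{4.4}$$

Let $p<\infty$. In the subtree spanned by the roots, let $g_i$ be the distance from the last branch point along the ray to $\alpha_i$, and zero off that ray. Extend $g_i$ as a constant on the remaining branches of $X$. Then (a)–(c) hold.

Number the roots so that $|\alpha_1-\alpha_2||\alpha_3-\alpha_4|$ is the least of the three such products. The other two are then equal. We have $r_1r_2=|\alpha_1-\alpha_2|^2$ and $r_3r_4=|\alpha_3-\alpha_4|^2$, so $\lambda_p=\frac23\log^+|\iota|_p$, where $\iota=(t^2-t+1)^3/(t^2(1-t)^2)\in\mathbb Q$. If $\nu$ is the denominator of $\iota$, then

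$$\sum_{p<\infty}\lambda_p=\tfrac23\log\nu .\tag{4.5}$$

The number $\lambda_\infty$ is invariant under Möbius transformations, and $\lambda_\infty\ge\log3$ by Lemma 5. If $t$ is real, move the roots to $\pm e^{\pm i\theta}$ with $0<\theta<\pi/2$. By reflection, the Green functions of the four quadrants satisfy (a)–(c). All four radii are $\sin2\theta$, whence

$$\lambda_\infty=\tfrac83\log(2/\sin2\theta)\ge\tfrac83\log2>1.848 .\tag{4.6}$$

*Case 1: the roots are harmonic.* Here $\nu=4$ and $\theta=\pi/4$, so $\sum\lambda_p=4\log2$. Every $\sigma$ fixes $t$, and hence acts on the roots as a Möbius transformation.

Move the roots to $\pm1,\pm i$, and let $N$ be odd. The pairs $(P,Q)=(xA(x^4),B(x^4))$ of degree at most $2N-1$ form a space of dimension $N+1$. So a nonzero one has $(x-1)^N\mid P-Q$, and by symmetry it satisfies the corresponding condition at all four roots. Thus $\pi_N=1$ for odd $N$, and $\gamma\ge\log2$ by (4.2). As $c(\alpha)\ge0$ by Theorem 1, we get $c(\alpha)=0$.

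*Case 2: the roots are equianharmonic.* Here $\nu=1$. Move the roots to $0,1,\zeta,\zeta^2$, where $\zeta=e^{2\pi i/3}$. The function $(1+8x^3)/(4x(1-x^3))$ is the quotient map for the four-group of Möbius transformations permuting the roots. Its critical values are $1,\zeta,\zeta^2$.

The star joining these values to $0$ has capacity $4^{-1/3}$. Its exterior lifts to the four faces of a tetrahedron, and their Green functions satisfy (a)–(c) by reflection. The residues at the poles give the radii $4^{-2/3}$ and, three times, $3\cdot4^{-2/3}$. Thus $\lambda_\infty=\frac{16}3\log2-2\log3$.

For $3\nmid N$, the pairs $(x^NA(x^3),B(x^3))$ of degree at most $2N-1$ form a space of dimension $N+1$. As in Case 1, we obtain contact of order $N$ with the values $0,1,\zeta^N,\zeta^{2N}$. These have cross ratio $t$ or $\bar t$, and each of the two equals $\sigma t$ for half of all $\sigma$. So $\pi_N\ge1/2$. Now (4.2) gives $4\gamma\ge\lambda_\infty$, and again $c(\alpha)=0$.

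*Case 3: $D=6$, or $t$ is real and not harmonic.* If $D=6$, then $4\gamma<0.87<\log3$. If $t$ is real and $D\ge2$, which covers $D=3$, then $4\gamma<1.76$ and (4.6) suffices. If $D=1$, write $t=a/b$ in lowest terms. Then $\nu=(ab(a-b))^2\ge36$, so $\sum\lambda_p>4.2$, while $4\gamma<3.1$. In all these cases $c(\alpha)>0$.

*Case 4: $t$ is imaginary quadratic and not equianharmonic.* Number the roots so that $\bar t=1-t$, and write $t(1-t)=a/b$ with coprime positive integers. Then $a/b\ne1$ and $\nu=a^2b$. If $\nu\ge3$, then $\sum\lambda_p\ge\frac53\log3>1.83>4\gamma$.

There remains $|t|^2=1/2$. We claim that here $\pi_2=0$. A cubic map with fixed critical points $0,1,\infty$ has the form

$$\frac{x^2(x+u)}{(2u+3)x-u-2}.$$

With $z=u/(2u+3)$, its fourth critical point is $t=z(z-2)/(1-2z)$, and the value there is $z^2t$. If this value is $t$ or $\bar t$, then $|z|=1$. But then $|t|=1$, which proves the claim. We may therefore subtract $4/15$ from (4.4), and

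$$4\gamma<1.5<\log3+\tfrac23\log2\le\sum\lambda_p .$$

This finishes the proof of Theorem 3. ∎

For example, $\alpha=\sqrt2+\sqrt3$ has cross ratio $1/3$. Formulas (4.5) and (4.6) give $\sum\lambda_p=4\log3$, so $0.32<c(\alpha)<0.44$.

## 5. Auxiliary Lemmas

We use repeatedly that the Wronskian $W=P'Q-PQ'$ of a solution of (1.1) is divisible by $F^{n-1}$.

**Lemma 1.** *Let $\rho\ge d$ and $m\le dn$. Then the rows of $A(m,n)$ are independent. If $p$ is good, every elementary divisor $p^k$ of $A(m,n)$ at $p$ is less than $dn$. The relations among the rows modulo $p$ correspond linearly and bijectively to the solutions $(S,T)$ of (1.1) modulo $p$ of degree less than $dn-m$. For each nonzero one, $S/T$ is a $p$-th power.*

*Proof.* We work over $K$, or over the completed ring of integers modulo $p^k$. In the latter case $p$ is unramified and the $\alpha_i-\alpha_j$ are units. Each combination of the rows has the form

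$$(P,Q)\mapsto\sum_i\operatorname{Res}_{\alpha_i}\frac{(P-\alpha_iQ)\,T}{F^n},$$

where the coefficients of the combination correspond bijectively to polynomials $T$ of degree less than $dn$. Define $S$ of degree less than $dn$ by $S\equiv\alpha_iT\pmod{(x-\alpha_i)^n}$. The sum is then the coefficient of $1/x$ in the expansion of $(PT-QS)/F^n$ at infinity. It vanishes for all $P,Q$ exactly when $S$ and $T$ have degree less than $dn-m$.

In that case $S'T-ST'$ has degree at most $dn-\rho-4<d(n-1)$, so it vanishes. Over a field, a nonzero relation has $T\ne0$ and $S/T$ nonconstant, since otherwise (1.1) would force the degree to be at least $(d-1)n$. Hence there is no relation over $K$.

If $q=p^k>1$ is an elementary divisor, there is a relation modulo $q$ which is nonzero modulo $p$. For any such relation,

$$(ST^{q-1})'\equiv T^{q-2}(S'T-ST')\equiv0\pmod q .$$

So $ST^{q-1}$ is, modulo $p$, a polynomial in $x^q$. Then $S/T$ is, modulo $p$, a nonconstant function of $x^q$, and $q<dn$. The case $q=p$ of this computation gives the last assertion. ∎

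**Lemma 2.** *At most one system of functions satisfies (a)–(c).*

*Proof.* Let $g$ and $h$ be two systems. Each set $\{g_i>0\}$ is connected, because a component not adjacent to $\alpha_i$ would support a bounded nonconstant subharmonic function. Put $\hat g_i=g_i-\sum_{j\ne i}g_j$, define $\hat h_i$ likewise, and let

$$\Delta=\sum_i|g_i-h_i|=\max_i|\hat g_i-\hat h_i| .$$

At a point where $g_i>h_i$, we have $\Delta=\hat g_i-\hat h_i$, and this difference is subharmonic nearby. The same holds with $g$ and $h$ exchanged. So $\Delta$ is subharmonic. It is bounded by (b), hence constant.

Suppose that $\Delta>0$. Near $\alpha_i$ we have $g_i-h_i=\varepsilon_i\Delta$ with $\varepsilon_i=\pm1$. If $\varepsilon_i=1$, put $U_i=\{g_i>0\}$. The maximum principle gives $\hat h_i=g_i-\Delta$ on $U_i$. So the connected set $\{h_i>0\}$ does not meet the boundary of $U_i$, and it lies in $U_i$. If $\varepsilon_i=-1$, put $U_i=\{h_i>0\}$ and argue symmetrically.

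The $U_i$ cover $X$, and two of the same sign are disjoint. The function $s=\sum\varepsilon_jg_j$ equals $g_i$ on $U_i$ if $\varepsilon_i=1$, and $\Delta-h_i$ if $\varepsilon_i=-1$. Thus $s$ is harmonic. By (b) it equals $-\log|\beta|$ up to a constant, where $\beta=\prod(x-\alpha_i)^{\varepsilon_i}$. The $U_i$ are the components of $\{s>0\}$ and of $\{s<\Delta\}$, and each is adjacent to just one zero or pole of $\beta$.

It follows that $U_i\cap\{0<s<\Delta\}$ is connected. Indeed, if $p=\infty$, then $\beta$ maps $U_i\cup\{\alpha_i\}$ bijectively onto a disc. On the tree, say for $\varepsilon_i=1$, every direction in $U_i$ in which $s$ increases must lead to $\alpha_i$. As the slopes are integers, $U_i$ consists of a single ray of slope 1 and of branches on which $s$ is constant.

So each $U_i$ meets only one other $U_j$. Since $X$ is connected, this forces $d=2$, a contradiction. ∎

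**Lemma 3.** *A system satisfying (a)–(c) exists. Let $v=(P,Q)$ run through any sequence of nonzero solutions of (1.1) over $\mathbb C_p$, with $n\to\infty$ and degree at most $dn/2+O(1)$. Write $W=F^{n-1}R$, and normalize $v$ by $\|R\|=1$. Then*

$$\frac1n\log|P-\alpha_iQ|\ \longrightarrow\ \frac12\Big(\log|F|+\sum_{j\ne i}g_j-g_i\Big),\tag{5.1}$$

*in $L^1_{\rm loc}(\mathbb C)$ if $p=\infty$, and locally uniformly on $X$ otherwise. Moreover, there is a constant $\mu$, independent of the sequence, such that $\log\|v\|=\mu n+o(n)$ and*

$$|Q(\alpha_i)|\le\big(|F'(\alpha_i)|\,r_i\big)^{n/2}e^{-\mu n+o(n)}\|v\|,\tag{5.2}$$

$$|\ell(v)|\le\big(|F'(\alpha_i)|/r_i\big)^{n/2}e^{-\mu n+o(n)}\|v\|,\tag{5.3}$$

*where $\ell(v)$ is the coefficient of $(x-\alpha_i)^n$ or of $(x-\alpha_i)^{n+1}$ in $P-\alpha_iQ$.*

*Proof.* We use the following facts [9, Theorems 3.2.12 and 3.2.13]. A sequence of subharmonic functions that is locally bounded above tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$. In the second case the gradients also converge in $L^1_{\rm loc}$, and a continuous upper bound for the limit on a compact set holds for the sequence up to $o(1)$. On the tree our functions have bounded slopes and are convex on edges, so the same facts hold, with locally uniform convergence.

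For large $n$ the ratio $P/Q$ is nonconstant, so $R$ is a nonzero polynomial of bounded degree. For the moment normalize by $\|v\|=1$. Along a subsequence,

$$\frac1n\log|P-\alpha_iQ|\to u_i,\qquad\frac1n\log|W|\to\log|F|+C,\qquad-\infty\le C<\infty .$$

Any two of the polynomials $P-\alpha_iQ$ span the others. So at most one $u_i$ is identically $-\infty$, and $\max_iu_i$ is attained at least twice almost everywhere. Also

$$u_i\le\log|x-\alpha_i|+O(1)\ \text{ near }\alpha_i,\qquad u_i\le\tfrac d2\log^+|x|+O(1)\ \text{ everywhere}.\tag{5.4}$$

*It is impossible for $d-1$ of the $u_i$ to be finite and differ by constants.* Otherwise, subtract the corresponding $d-1$ functions $\log|x-\alpha_i|$ from one of them. By (5.4) we would get a subharmonic function that is bounded above and tends to $-\infty$ at infinity.

For $\varphi=(P-\alpha_iQ)/(P-\alpha_jQ)$ we have

$$\frac{\varphi'}\varphi=\frac{(\alpha_i-\alpha_j)\,W}{(P-\alpha_iQ)(P-\alpha_jQ)} .$$

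The left-hand side is $O(n)$ in $L^1_{\rm loc}$, so $u_i+u_j\ge\log|F|+C$ almost everywhere. If $p=\infty$, then $|\nabla\log|\varphi||=|\varphi'/\varphi|$. On the tree, if $\log|\varphi|$ has slope $k\ne0$ on an annulus without zeros or poles, then $k$ is the residue of $\varphi'/\varphi$ on that annulus. At radius $r$ this gives $r|\varphi'/\varphi|\ge|k|_p\ge1/(dn)$. In both cases we conclude that

$$\nabla u_i=\nabla u_j\quad\text{almost everywhere on }\{u_i+u_j>\log|F|+C\}.\tag{5.5}$$

By the statement in italics, $C$ is finite. Hence no $u_i$ is identically $-\infty$.

Put $\psi_i=u_i-\frac12(\log|F|+C)$. These functions are subharmonic on $X$, and $\psi_i+\psi_j\ge0$ for $i\ne j$. So they are locally bounded and have locally square integrable gradients. Let

$$u=\max_i\psi_i,\qquad\delta=u+\min_i\psi_i=\min_{i\ne j}(\psi_i+\psi_j)\ge0 .$$

By (5.5), $\nabla\delta=2\nabla\psi_1$ almost everywhere on $\{\delta>0\}$. On $\{\delta=0\}$ we have $\nabla\delta=0$ almost everywhere. For a test function $\xi\ge0$ and $\chi=\min(\delta/\epsilon,1)$, it follows that

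$$\int\chi\,\nabla\delta\cdot\nabla\xi=2\int\nabla\psi_1\cdot\nabla(\xi\chi)-\int\xi\,\nabla\delta\cdot\nabla\chi\le0 .$$

Letting $\epsilon\to0$ shows that $\delta$ is subharmonic. It is bounded by (5.4), hence constant. By (5.5) and the statement in italics, the constant is zero.

Thus, almost everywhere, one of the $\psi_i$ equals $-u$ and the others equal $u\ge0$. Every point is a Lebesgue point of a locally bounded subharmonic function, so this holds everywhere. Both $u$ and $-u=\min\psi_i$ are upper semicontinuous, so $u$ is continuous. The open sets $\{\psi_i<0\}$ partition $\{u>0\}$.

Define $g_i=u-\psi_i$. This function is continuous and satisfies (a). Where it is positive, it equals both $2u$ and $-2\psi_i$, and so it is harmonic. Also $\sum_{j\ne i}g_j-g_i=2\psi_i$, which proves (c). Near $\alpha_i$, the two bounds in (5.4) give $2u=-\log|x-\alpha_i|+O(1)$. Away from the roots $u$ is bounded. This proves (b).

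Solutions of bounded excess exist by linear algebra, so we have proved existence. Normalizing by $\|R\|=1$ makes $C=0$. By Lemma 2 the limit does not depend on the subsequence, and (5.1) follows.

In particular, $\frac1n\log\max(|P|,|Q|)$ tends to $\frac12(\log|F|+\sum g_j)$, which extends continuously to the $\alpha_i$. We take for $\mu$ its maximum on $|x|\le1$ if $p=\infty$, and its value at the unit disc otherwise. Finally, apply Cauchy's estimate to $Q$ and to $(P-\alpha_iQ)/(x-\alpha_i)^n$ on a small disc about $\alpha_i$. Letting first $n\to\infty$ and then the radius tend to zero, we obtain (5.2) and (5.3). ∎

Since the sequence is arbitrary, the error terms in Lemma 3 are uniform over all solutions of given excess.

**Lemma 4.** *Let $\tau(v)\in\mathbb C_p^2$ be the coefficient of $x^{m-1}$ in $v$. Uniformly for $\rho\ge2d^2$, there are nonzero solutions $v_1,v_2$ of (1.1) over $\mathbb C_p$, of degree less than $m$, with*

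$$|\det(\tau(v_1),\tau(v_2))|\ge e^{-2\mu n-o(n)}\|v_1\|\,\|v_2\| .$$

*Proof.* Choose a nonzero solution $v$ of degree at most $N=\lfloor dn/2\rfloor$, with $\|R\|=1$. Put $\tilde v(z)=z^Nv(1/z)$ and $\tilde F(z)=z^dF(1/z)$. Then $\det(\tilde v,\tilde v')=\tilde F^{n-1}\tilde R$, where $\tilde R$ has norm 1 and degree at most $d-2$.

The first $d-1$ Taylor coefficients of $\tilde F^{1-n}$ at $0$ are at most $n^{O(1)}$ in absolute value. So one of the first $d-1$ Taylor coefficients of $\det(\tilde v,\tilde v')$ is at least $n^{-O(1)}$. Hence, for some $a,b\le d-1$,

$$|\det(\tilde v^{(a)}(0),\tilde v^{(b)}(0))|\ge n^{-O(1)} .$$

Put $v_1=F^ax^{m-1-da}\tilde v^{(a)}(1/x)$. This is a pair of polynomials, since $m-1\ge N+(d-1)^2$. It solves (1.1), it has $\tau(v_1)=\tilde v^{(a)}(0)$, and its norm is at most $n^{O(1)}\|v\|=e^{\mu n+o(n)}$. Define $v_2$ in the same way with $b$. ∎

**Lemma 5.** *For all $p$ and $i\ne j$ we have $r_ir_j\le|\alpha_i-\alpha_j|^2$, so that $\lambda_p\ge0$. Moreover, $\lambda_\infty\ge\frac d4\log(d-1)$.*

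*Proof.* On the tree, $g_i$ is subharmonic with total mass 1, so its slopes are at most 1 in absolute value. For small $r$, the discs of radius $r$ about $\alpha_i$ and $\alpha_j$ are at distance $2\log(|\alpha_i-\alpha_j|/r)$. By (a), this distance is at least $\log(r_i/r)+\log(r_j/r)$, which is the assertion.

For $p=\infty$ we use two classical inequalities [12, 14]. A compact set of capacity $r$ has area at most $\pi r^2$, and a domain of inner radius $r$ has area at least $\pi r^2$. In the coordinate $1/(x-\alpha_i)$, the complement of the $i$-th domain has capacity $1/r_i$. It contains the other domains, which are disjoint and have inner radii $r_j/|\alpha_i-\alpha_j|^2$. Therefore

$$\sum_{j\ne i}\frac{r_i^2r_j^2}{|\alpha_i-\alpha_j|^4}\le1 .$$

This gives the first assertion. For the second, apply the inequality between the arithmetic and geometric means and multiply over $i$. ∎
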